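\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\BPl}[1]{B_n^{(#1)}}
\newcommand{\QPl}[1]{Q_n^{(#1)}}
\newcommand{\RPl}[1]{R_n^{(#1)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Koszulness of Algebras of Quasi-Pl\"ucker Coordinates]{Koszulness of Algebras of Quasi-Pl\"ucker Coordinates via Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the algebras of quasi-Pl\"ucker coordinates of Laugwitz and Retakh are non-homogeneous Koszul, and that their quadratic duals have quadratic Gr\"obner bases. The relations are the entries of matrix equations $E_SE_T=E_S$, and they form a Gr\"obner basis because matrix multiplication is associative. The proof also supplies quadratic relations which are missing from the original paper, and without which its Gr\"obner basis statement fails.
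\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring of a Grassmannian has a quadratic Gr\"obner basis and is therefore Koszul \cite[Theorem 14.6]{MS}. The main result of Laugwitz and Retakh \cite{LR} is a non-commutative counterpart of this fact. In this paper we derive it from a single matrix identity.

Algebras are unital, over an arbitrary field $\Bbbk$. We write $\underline{n}=\{1,\dots,n\}$ and omit the braces around one-element sets. An inequality involving sets, such as $i<K<l$, is required of all their elements.

\subsection{Quasi-Pl\"ucker Coordinates as Matrix Entries}

Let $Z$ be a generic $k\times n$-matrix over a division ring, and let $Z_S$ be its square submatrix with column set $S$. If the entries commute, Cramer's rule expresses the entries of $Z_S^{-1}Z$ as ratios of Pl\"ucker coordinates. In general, these entries are the \emph{quasi-Pl\"ucker coordinates} $q_{ij}^{S\setminus i}$, where $i\in S$ and $j\in\underline{n}$. The coordinates, their basic identities, and this description are due to Gelfand and Retakh, see \cite[Section II]{GR} and \cite[Section 4]{GGRW}. The description appears more recently in \cite[Section 5]{Fox}. It suggests organizing the relations around the equation
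\begin{equation}\label{motivation}
(Z_S^{-1}Z_T)(Z_T^{-1}Z)=Z_S^{-1}Z.
\end{equation}

\subsection{The Theorem of Laugwitz and Retakh}

Taking the Gelfand--Retakh identities as defining relations gives an algebra $\QPl{k}$; the case $k=2$ comes from \cite{BR}. The $q_{ij}^I$ with $i<j$ generate a subalgebra $\RPl{k}$. The main result of \cite{LR} (Theorem 4 and Corollary 5 there) asserts that the dual $\BPl{k}$ of the quadratic algebra associated with $\RPl{k}$ has a quadratic Gr\"obner basis, and hence that $\RPl{k}$ is non-homogeneous Koszul. Their argument, the only earlier one we know, lists relations for $\RPl{k}$, dualizes them, and rewrites monomials of every degree in the dual. Further arguments treat $\QPl{k}$ and the colimits over $k$.

One point in the statement needs correcting. The list of relations in \cite[Proposition 1]{LR}, from which $\BPl{k}$ is computed, is incomplete (Example \ref{missing}). If $\BPl{k}$ is taken to be the algebra with the \emph{printed} relations, then \cite[Theorem 4]{LR} is immediate when $k=2$ or $n\leq k+1$, and false in every other case. We prove both assertions in Section \ref{printed}. We therefore keep the definitions of $\QPl{k}$ and $\RPl{k}$ unchanged, and prove the theorem for all $k,n\geq 2$ with the complete set of relations.

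\subsection{The Approach Taken Here}

In Section \ref{definitions} we put the relations of $\QPl{k}$ in the form $E_SE_T=E_S$ suggested by \eqref{motivation}. The proof, in Section \ref{koszul}, then consists of two observations. First, the identity $(E_SE_T)E_U=E_S(E_TE_U)$ resolves all overlaps at once. Second, if the $q_{ij}^I$ are ordered by $j-i$ modulo $n$, the resulting Gr\"obner basis restricts to $\RPl{k}$. No rewriting in the dual is needed, and the presentation of $\RPl{k}$ comes out of the proof. The same argument covers the colimit algebras (Section \ref{colimit}). The dg algebras and flag coordinates of \cite{LR} are not considered.

As in \cite{LR}, Koszulness is deduced from a quadratic Gr\"obner basis. Overlaps between matrix relations resolve in a similar way in the known normal form for Leavitt algebras, see e.g.\ \cite{AAJZ}, and the passage to a subalgebra is a variant of the usual elimination argument.

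\section{A Matrix Presentation of the Algebra $\QPl{k}$}\label{definitions}

Fix $k,n\geq 2$. Let $\cF$ be the free algebra on the symbols $q_{ij}^I$, where $I\subset\underline{n}$ has $k-1$ elements and $i,j\in\underline{n}\setminus I$ are distinct. For $i\notin I$ we also put $q_{ii}^I=1$, and $q_{ij}^I=0$ if $j\in I$. Following \cite[Section 2]{LR}, the algebra $\QPl{k}=\cF/\cJ$ is defined by the relations
\begin{align}
q_{ij}^Iq_{jl}^I&=q_{il}^I, && i,j\notin I,\label{cancel}\\
q_{ij}^{N\setminus\{i,j\}}q_{jl}^{N\setminus\{j,l\}}&=-q_{il}^{N\setminus\{i,l\}}, && |N|=k+1,\ i,j,l\in N\text{ distinct},\label{skew}\\
\sum_{j\in L}q_{ij}^Mq_{ji}^{L\setminus j}&=1, && |L|=k,\ i\notin M.\label{pluecker}
\end{align}
Let $\cF_+\subset\cF$ be the free algebra on the generators $q_{ij}^I$ with $i<j$. Its image in $\QPl{k}$ is $\RPl{k}=\cF_+/(\cJ\cap\cF_+)$.

The letters $S,T,U$ denote $k$-element subsets of $\underline{n}$. We rename the generators as $x_{ij}^S=q_{ij}^{S\setminus i}$, where $i\in S$ and $j\notin S$, and define $n\times n$-matrices over $\cF$ by
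\[
(E_S)_{ij}=\begin{cases}q_{ij}^{S\setminus i},& i\in S,\\ 0,& i\notin S,\end{cases}
\qquad\qquad g^{ST}=E_SE_T-E_S.
\]
For $l\in T$, the $l$-th column of $E_T$ is the $l$-th unit vector. Hence the entry $g_{il}^{ST}$ is zero unless $i\in S$ and $l\notin T$, and in that case
\begin{equation}\label{entry}
g_{il}^{ST}=\sum_{j\in T\setminus S}x_{ij}^Sx_{jl}^T+(E_T)_{il}-(E_S)_{il}.
\end{equation}
Thus the non-zero entries all have degree two, and they form the set
\[
\cG=\{\,g_{il}^{ST}\mid S\neq T,\ i\in S,\ l\notin T\,\}.
\]

\begin{proposition}\label{presentation}
The algebra $\QPl{k}$ is defined by the equations $E_SE_T=E_S$. That is, $\cG$ generates the ideal $\cJ$.
\end{proposition}

\begin{proof}
For $i\in S$ and $M=S\setminus i$, the equation $g_{il}^{ST}=0$ reads
\begin{equation}\label{general}
\sum_{j\in T}q_{ij}^Mq_{jl}^{T\setminus j}=q_{il}^M.
\end{equation}
This is \eqref{cancel} if $T=M\cup j$, it is \eqref{skew} if $M=N\setminus\{i,j\}$ and $T=N\setminus l$, and it is \eqref{pluecker} if $l=i$.

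Conversely, we derive \eqref{general} in $\QPl{k}$. We may assume $l\notin T$. If $i\in T$, put $N=T\cup l$, take \eqref{pluecker} with $L=N\setminus i$, and multiply it on the right by $q_{il}^{T\setminus i}$. Applying \eqref{cancel} to the term $j=l$ and \eqref{skew} to the others gives
\[
q_{il}^M-\sum_{j\in T\setminus i}q_{ij}^Mq_{jl}^{T\setminus j}=q_{il}^{T\setminus i},
\]
which is \eqref{general}. If $i\notin T$, choose $h\in T\setminus M$. We have just proved \eqref{general} with $h$ in place of $i$. Multiply that equation on the left by $q_{ih}^M$ and use \eqref{cancel}.
\end{proof}

\begin{example}\label{missing}
For $k=2$, $S=\{1,4\}$ and $T=\{2,3\}$, the entry $g_{14}^{ST}$ gives
\[
q_{12}^4q_{24}^3+q_{13}^4q_{34}^2=0.
\]
This relation holds in $R_4^{(2)}$ and so in its associated graded algebra. Neither of its two words occurs in the relations of \cite[Proposition 1]{LR}.
\end{example}

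\section{Koszulness of the Algebras $\QPl{k}$ and $\RPl{k}$}\label{koszul}

Let $A$ be an algebra with a given finite set of generators, filtered by word length. The degree two parts of all its relations of degree at most two define the \emph{associated quadratic algebra} $A^{(0)}$. If these relations present $A$, and $A^{(0)}$ is Koszul, then $A$ is called \emph{non-homogeneous Koszul} \cite[Chapter 5]{PP}.

Given a total order on the generators, we compare words first by length and then lexicographically from the left. A subset of an ideal is a \emph{Gr\"obner basis} if the leading word of every non-zero element of the ideal has a sub-word which is the leading word of a member of the subset. Such a subset generates the ideal. We use two standard facts.

\begin{enumerate}
\item[(D)] \emph{The diamond lemma} \cite[Theorem 1.2]{Ber}. Let $\mathcal{H}$ be a set of monic elements with distinct leading words of length two. Suppose that, whenever $f,g\in\mathcal{H}$ have leading words $ab$ and $bc$, the element $fc-ag$ is a linear combination of products $uhv$ ($u,v$ words, $h\in\mathcal{H}$) with leading words smaller than $abc$. Then $\mathcal{H}$ is a Gr\"obner basis of the ideal it generates.
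\item[(P)] \emph{PBW algebras} (\cite{Pri}, \cite[Chapter 4, Theorems 3.1 and 4.1]{PP}). A quadratic algebra with a quadratic Gr\"obner basis is Koszul. Its quadratic dual also has a quadratic Gr\"obner basis, for the reversed order on the dual generators.
\end{enumerate}

Define the \emph{jump} from $i$ to $j\neq i$ as the residue of $j-i$ modulo $n$, taken in $\{1,\dots,n-1\}$. Order the generators $x_{ij}^S$ by increasing jump from $i$ to $j$, breaking ties arbitrarily. By \eqref{entry}, the leading word of $g_{il}^{ST}\in\cG$ is
\begin{equation}\label{leading}
x_{ij}^Sx_{jl}^T,\qquad\text{where $j\in T\setminus S$ has the largest jump from $i$.}
\end{equation}
Note that $j$ does not depend on $l$.

\begin{theorem}\label{groebner}
Let $k,n\geq 2$.
\begin{enumerate}
\item[(i)] The set $\cG$ is a Gr\"obner basis for the relations of $\QPl{k}$.
\item[(ii)] The set $\cG_+=\{g_{il}^{ST}\in\cG\mid i<T\setminus S<l\}$ is a Gr\"obner basis for the relations of $\RPl{k}$. In particular, $\RPl{k}$ is quadratic-linear.
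\end{enumerate}
\end{theorem}

\begin{proof}
(i) The word \eqref{leading} determines $S,T,i,l$, so the leading words are distinct. Suppose that those of $g_{il}^{ST}$ and $g_{jm}^{TU}$ overlap in $w=x_{ij}^Sx_{jl}^Tx_{lm}^U$. Since $(E_SE_T)E_U=E_S(E_TE_U)$, we have
\[
g^{ST}E_U-E_S\,g^{TU}=g^{ST}-g^{SU}.
\]
The $(i,m)$-entry of this identity is
\begin{equation}\label{overlap}
\sum_{l'\in U\setminus T}g_{il'}^{ST}x_{l'm}^U-\sum_{j'\in T\setminus S}x_{ij'}^Sg_{j'm}^{TU}
=g_{im}^{ST}+g_{im}^{TU}-g_{im}^{SU}.
\end{equation}
The terms $l'=l$ and $j'=j$ make up the element $fc-ag$ in (D). By \eqref{leading}, a term with $j'\neq j$ has a smaller first letter than $w$. A term with $l'\neq l$ has leading word $x_{ij}^Sx_{jl'}^Tx_{l'm}^U$, with the same first letter as $w$ and a smaller second letter. Each term on the right is zero or lies in $\cG$, and then its leading word is shorter than $w$. So (D) applies, and (i) follows from Proposition \ref{presentation}.

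(ii) By \eqref{entry}, the elements of $\cG_+$ lie in $\cF_+$ and have no constant term. Let $0\neq f\in\cJ\cap\cF_+$. By (i), the leading word of $f$ contains the leading word \eqref{leading} of some $g_{il}^{ST}\in\cG$. As $f\in\cF_+$, we have $i<j<l$. Every index below $i$ or above $j$ has a larger jump from $i$ than $j$ has, so it is not in $T\setminus S$. Thus $i<T\setminus S\leq j<l$, and $g_{il}^{ST}\in\cG_+$.
\end{proof}

Let $\BPl{k}$ be the quadratic dual of $(\RPl{k})^{(0)}$, with generators $y_{ij}^S$ dual to the $x_{ij}^S$ for $i<j$. We now obtain the main theorem.

\begin{corollary}\label{main}
Let $k,n\geq 2$, and let $A$ be $\RPl{k}$ or $\QPl{k}$. Then $A^{(0)}=\gr A$, and both $A^{(0)}$ and its quadratic dual have quadratic Gr\"obner bases and are Koszul. Hence $A$ is non-homogeneous Koszul. A quadratic Gr\"obner basis for $\BPl{k}$ is given by the relations
\begin{align}
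y_{ij}^Sy_{j'l}^T&=0, &&\text{unless $j=j'$ and $i<T\setminus S<l$},\label{dual1}\\
y_{ij}^Sy_{jl}^T&=y_{ij'}^Sy_{j'l}^T, &&\text{for $j\neq j'$ in $T\setminus S$, if $i<T\setminus S<l$}.\label{dual2}
\end{align}
\end{corollary}

\begin{proof}
The homogeneous relations of $\gr A$ are the top-degree parts of the relations of $A$, and taking top-degree parts preserves leading words. Hence the quadratic parts of $\cG_+$, respectively $\cG$, form a Gr\"obner basis for $\gr A$. In particular $\gr A=A^{(0)}$, and (P) applies to this algebra and to its dual.

The quadratic parts of the elements of $\cG_+$ are sums over pairwise disjoint sets of words. Therefore \eqref{dual1}--\eqref{dual2} span their orthogonal complement. The leading words of \eqref{dual1}--\eqref{dual2} are all words of length two except one from each of these sets. By dimension, they are all the leading words of the complement, which proves the last claim.
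\end{proof}

\begin{example}
The normal words of length two in $\BPl{k}$ are dual to the leading words of $\cG_+$. So the degree $d\geq 1$ part of $\BPl{k}$ has a basis indexed by the tuples $(i,S_1,\dots,S_d,l)$ in which consecutive sets differ, $i\in S_1$, $l\notin S_d$, and
\[
i<S_2\setminus S_1<S_3\setminus S_2<\dots<S_d\setminus S_{d-1}<l.
\]
For $k=2$ and $n=4$ there are $12$, $13$ and $5$ such tuples for $d=1,2,3$. Thus
\[
H(\gr R_4^{(2)},t)=(1-12t+13t^2-5t^3)^{-1}.
\]
The formula in \cite[Example 6]{LR} has $12t^2$ in place of $13t^2$. The difference is the relation of Example \ref{missing}.
\end{example}

\section{Koszulness of the Colimit Algebras}\label{colimit}

The algebra $\QPl{\leq k}$ of \cite[Section 4]{LR} is the free product of $\QPl{2},\dots,\QPl{k}$ modulo the relations
\begin{equation}\label{link}
q_{il}^J=q_{il}^{J\cup m}+q_{im}^Jq_{ml}^{J\cup i},\qquad i,m\notin J\text{ distinct}.
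\end{equation}
Its subalgebra $\RPl{\leq k}$ is generated by the $q_{ij}^I$ with $i<j$. For $k=n$ these algebras are denoted by $Q_n$ and $R_n$. The next statement covers the remaining assertions of \cite[Theorems 9 and 12]{LR}.

\begin{theorem}
The algebras $\QPl{\leq k}$ and $\RPl{\leq k}$ have Gr\"obner bases of degree two and are non-homogeneous Koszul, and $\RPl{\leq k}$ is quadratic-linear.
\end{theorem}

\begin{proof}
Let $S,T,U$ now have any sizes between $2$ and $k$. Relation \eqref{link} is the $(i,l)$-entry of $E_SE_T=E_S$ for $S=J\cup i$ and $T=S\cup m$. Moreover, $E_SE_T=E_S$ and $E_TE_U=E_T$ imply $E_SE_U=E_SE_TE_U=E_S$. With Proposition \ref{presentation}, this shows that $\QPl{\leq k}$ is defined by
\[
E_SE_T=E_S\qquad\text{for all }|S|\leq|T|.
\]
(Quasi-Pl\"ucker relations for index sets of unequal sizes were noted in \cite[Section 3]{Lau}.) For such pairs, $S\neq T$ still implies $T\setminus S\neq\emptyset$. In an overlap we have $|S|\leq|T|\leq|U|$, so only such pairs occur in \eqref{overlap}. The proofs of Theorem \ref{groebner} and Corollary \ref{main} therefore apply unchanged.
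\end{proof}

\section{Comparison with the Original List of Relations}\label{printed}

This section is not used above. It shows that the additional relations cannot be left out of the statement. In \cite[Section 3]{LR}, the place of $(\RPl{k})^{(0)}$ is taken by the quotient $A'$ of $\cF_+$ by the elements
\begin{equation}\label{old}
q_{ij}^Iq_{jl}^I\qquad\text{and}\qquad\sum_{j\in L\setminus(M\cup\{i,l\})}q_{ij}^Mq_{jl}^{L\setminus\{j,l\}},
\end{equation}
where in the sum $|L|=k+1$, $i=\min L\notin M$ and $l=\max L$. A word $q_{ij}^Iq_{jl}^J$ occurs in \eqref{old} exactly when $I=J$, or when $i$ and $l$ are the least and greatest elements of $J\cup\{j,l\}$. It then occurs in only one of these elements.

Let $B'$ be the quadratic dual of $A'$, with generators $r_{ij}^I$. This is the algebra of \cite[Lemma 3]{LR}. Its relations say that words of length two not occurring in \eqref{old} are zero, and that words occurring in the same element are equal.

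\begin{proposition}
\begin{enumerate}
\item[(i)] If $k=2$ or $n\leq k+1$, the quadratic relations of $B'$ form a Gr\"obner basis, and $B'$ is Koszul.
\item[(ii)] If $k\geq 3$ and $n\geq k+2$, they do not form a Gr\"obner basis for any monomial order.
\item[(iii)] If $k=3$ and $n\geq 7$, neither $A'$ nor $B'$ is Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each sum in \eqref{old} has at most one term, so the relations of $B'$ are monomials.

(ii) Take $L=\{1,\dots,k+1\}$ and $M=\{4,\dots,k+2\}$. For $j=2,3$ put
\[
a_j=r_{1j}^M,\qquad b_j=r_{j,k+1}^{L\setminus\{j,k+1\}},\qquad c_j=r_{k+1,k+2}^{L\setminus\{j,k+1\}}.
\]
The sum in \eqref{old} has two terms, corresponding to $a_2b_2$ and $a_3b_3$. Let $a_jb_j$ be the smaller of these words and $a_{j'}b_{j'}$ the larger. Neither $a_jb_j$ nor $b_jc_j$ is the leading word of a quadratic relation of $B'$. If these relations were a Gr\"obner basis, $a_jb_jc_j$ would thus be non-zero. But $b_{j'}c_j$ does not occur in \eqref{old}, so $a_jb_jc_j=a_{j'}b_{j'}c_j=0$.

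(iii) Let $V$ be the span of the generators and $W\subset V\otimes V$ the span of \eqref{old}. If $A'$, or equivalently $B'$, is Koszul, then by Backelin's criterion \cite[Chapter 2, Theorem 4.1]{PP} the subspaces
\[
X_1=W\otimes V\otimes V,\qquad X_2=V\otimes W\otimes V,\qquad X_3=V\otimes V\otimes W
\]
generate a distributive lattice. Consider the words
\[
u=q_{12}^{34}\,q_{23}^{14}\,q_{36}^{25}\,q_{67}^{25},\qquad
v=q_{12}^{34}\,q_{25}^{14}\,q_{56}^{23}\,q_{67}^{25}.
\]
The list \eqref{old} contains the first pair of letters of $v$ (for $L=\{1,2,4,5\}$), the sum of the two middle pairs (for $L=\{2,3,5,6\}$), and the last pair of $u$. The first pair of $u$ and the last pair of $v$ do not occur in it. Hence $v\in X_1$, $u+v\in X_2$ and $u\in X_3$, and the coordinate projection $\pi$ onto $\Bbbk u\oplus\Bbbk v$ satisfies
\[
\pi(X_1)=\Bbbk v,\qquad \pi(X_2)=\Bbbk(u+v),\qquad \pi(X_3)=\Bbbk u.
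\]
So $u\in X_3\cap(X_1+X_2)$, whereas $\pi$ vanishes on $(X_3\cap X_1)+(X_3\cap X_2)$. The lattice is not distributive.
\end{proof}

\begin{thebibliography}{GGRW}

\bibitem[AAJZ]{AAJZ} A. Alahmadi, H. Alsulami, S. K. Jain, and E. Zelmanov, \emph{Leavitt path algebras of finite Gelfand--Kirillov dimension}, J. Algebra Appl. \textbf{11} (2012), 1250225.

\bibitem[BR]{BR} A. Berenstein and V. Retakh, \emph{Noncommutative marked surfaces}, Adv. Math. \textbf{328} (2018), 1010--1087.

\bibitem[Ber]{Ber} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[Fox]{Fox} D. J. F. Fox, \emph{Finite-dimensional approximation over universal localizations of free algebras, with applications to subspace configurations}, preprint (2026), arXiv:2612.46277.

\bibitem[GGRW]{GGRW} I. Gelfand, S. Gelfand, V. Retakh, and R. L. Wilson, \emph{Quasideterminants}, Adv. Math. \textbf{193} (2005), 56--141.

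\bibitem[GR]{GR} I. Gelfand and V. Retakh, \emph{Quasideterminants, I}, Selecta Math. (N.S.) \textbf{3} (1997), 517--546.

\bibitem[LR]{LR} R. Laugwitz and V. Retakh, \emph{Algebras of quasi-Pl\"ucker coordinates are Koszul}, J. Pure Appl. Algebra \textbf{222} (2018), 2810--2822. Statements and numbering are quoted from arXiv:1703.08747.

\bibitem[Lau]{Lau} A. Lauve, \emph{Quantum- and quasi-Pl\"ucker coordinates}, J. Algebra \textbf{296} (2006), 440--461.

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics, vol. 227, Springer, 2005.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series, vol. 37, Amer. Math. Soc., 2005.

\bibitem[Pri]{Pri} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\end{thebibliography}

\end{document}
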